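\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\diag}{diag}
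\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CM}{\breve{\mathcal{M}}}
\newcommand{\CH}{\breve{\mathcal{H}}}
\newcommand{\CE}{\breve{\mathcal{E}}}
\newcommand{\Flag}{\mathcal{F}\ell}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qr}{\mathrm{qr}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{The image of the period morphism for local shtukas\\ under smooth affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl and Viehmann described the generic fiber of a moduli space of bounded local $G$-shtukas, and the image of its period morphism, when $G$ is a parahoric model of a reductive group. We let $G$ be any smooth affine group scheme over $\BF_q\ps z$ with connected fibers, and prove that their description holds for all isogeny classes if and only if the bound on the Frobenius is proper. Every bound is proper when $G$ is a parahoric model of a quasi-reductive group. Among the models of a reductive group, only the parahoric ones have this property. We also prove the analog of Wintenberger's theorem for all smooth connected affine groups over $\BF_q\ls z$, which identifies the image with the neutral admissible locus. For an arbitrary bound, this locus is the union of the images for all integral models.
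\end{abstract}

\section{Introduction}

The period morphism of Rapoport and Zink \cite{RZ} records the Hodge filtration of a lift of a $p$-divisible group. Its fibers are isogeny classes, so one expects to recover the generic fiber of the moduli space from the image together with a local system on it. Over a local function field, Hartl and Viehmann \cite[Theorem~8.1]{HV} proved this for bounded local $G$-shtukas, where $G$ is a parahoric model of a connected reductive group. They left two questions. The first, raised in their introduction, is whether the hypotheses on $G$ are needed. The second concerns the image, which they obtain as the locus where a certain fiber functor is trivial. Their explicit description of it is conditional on an analog of a theorem of Wintenberger \cite{Win}; see \cite[Remarks~5.8 and 8.2(a)]{HV}.

In this article we determine the exact range of validity of their theorem among all smooth affine group schemes with connected fibers, and we make the image explicit throughout this range.

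To state the results, let $O=\BF_q\ps z$, $F=\BF_q\ls z$ and $\breve F=\BF\ls z$, where $\BF$ is an algebraic closure of $\BF_q$. Let $\sigma$ raise the coefficients of a series in $z$ to the $q$-th power.

\begin{definition}
A \emph{model} is a smooth affine group scheme $G$ over $O$ with connected fibers. No further condition is imposed on its generic fiber $G_F$.
\end{definition}

A bound is a closed subscheme $Z_E$ of finite type of the affine Grassmannian $\Gr_G^{\bB_{\rm dR}}$, over a finite extension $E$ of $\BF_q\ls\zeta$, which is stable under positive loops. As in \cite{HV} it bounds the inverse of the Frobenius of a local $G$-shtuka. The Frobenius itself is then bounded by $Z^{-1}$, the closure of the inverse of $Z_E$ in the Beilinson--Drinfeld Grassmannian. For $b\in G(\breve F)$ we obtain a Rapoport--Zink space $\CM$, a tower $(\CM^K)_K$ over its generic fiber, and a period morphism
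\[
\breve\pi\colon\CM^\an\longrightarrow\CH^a
\]
to the admissible locus. The local system on $\CH^a$ defines a second tower $(\CE_K)_K$. The Kottwitz invariant has a generalization to arbitrary $G_F$, which singles out an open and closed \emph{neutral} part $\CH^{na}\subset\CH^a$; see Definition~\ref{DefNeutral}. Our main result, Theorem~\ref{MainThm}, says that
\[
Z^{-1}\text{ is proper}\quad\Longleftrightarrow\quad
\text{for every $b$, the image of $\breve\pi$ is $\CH^{na}$ and }\CM^K\xrightarrow{\ \sim\ }\CE_K\text{ for all }K.
\]
We show that every bound is proper if $G$ is a parahoric model, in the sense of Louren\c co \cite{Lou}, of a \emph{quasi-reductive} group, that is, of a group with trivial split unipotent radical. This includes all pseudo-reductive and all wound unipotent groups. Other groups, for example parabolic ones, also have many proper bounds. On the other hand, if $G_F$ is reductive and the theorem holds for all bounds, then $G$ must be parahoric. Without any properness, $\CM^K$ is still open in $\CE_K$, and $\CH^{na}$ is the union of the images of the period morphisms for all models of $G_F$. The identification of the image rests on Wintenberger's formula, which we prove for every $G_F$ in Theorem~\ref{ThmWint}.

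We use \cite[Theorem~8.1]{HV} only for $\GL_r$, where it builds on work of Hartl \cite{Har}. The passage to $G$ in \cite{HV} relies on the ind-projectivity of the affine flag variety and on Ansch\"utz's theorem \cite{Ans22} on reductive torsors. Neither is available for a general model. We instead approximate a shtuka by modifying the trivial $G$-torsor at the points $\zeta^{1/q},\dots,\zeta^{1/q^n}$, and show that the error tends to zero. Modifying along this sequence of points comes from Fargues' classification of shtukas by their Hodge--Tate lattices \cite[Lectures~12--14]{SW}. The converse implication is reduced to a statement on Lang's equation in algebraic groups over $\BF_q$.

For reductive $G_F$, Wintenberger's formula can by now also be deduced from the theory of $G$-bundles on the Fargues--Fontaine curve \cite{Ans19}, \cite[Chapter~III]{FS}, and we do not claim that case as new. Howe and Klevdal \cite{HK} extend parts of this theory to non-reductive groups over $\mathbb Q_p$, where unipotent radicals are always split. Li-Huerta \cite{LH} treats formal moduli of local shtukas with several legs for reductive groups. The properness of bounds is due to Richarz \cite{Ric} for parahoric models of reductive groups. For pseudo-reductive groups over a curve, Louren\c co \cite[\S\,5]{Lou} proves it for the generic fiber of the Grassmannian.

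\tableofcontents

\section{Bounded local $G$-shtukas}\label{SectBounds}

Let $G$ be a model. By \cite[Proposition~1.3]{PR} we may fix a closed immersion $\rho\colon G\hookrightarrow\GL_r$ such that $\GL_r/G$ is quasi-affine. We often omit $\rho$ from the notation.

Put $w:=z-\zeta$. For an $\BF_q\ps\zeta$-algebra $S$ we view $S\ps w$ as an $O$-algebra via $z\mapsto\zeta+w$. The Beilinson--Drinfeld Grassmannian $\Gr_G$ is the \'etale sheaf associated with $S\mapsto G(S\ls w)/G(S\ps w)$. The map from $\Gr_G$ to the ind-projective ind-scheme $\Gr_{\GL_r}$ is a quasi-compact immersion; see \cite[Theorem~1.4]{PR} and \cite[Proposition~3.10]{HR}. So $\Gr_G$ is the union of the quasi-projective schemes $\Gr_G^{(n)}$ on which $w^n\rho(g)^{\pm1}$ have no pole. Its generic fiber $\Gr_G^{\bB_{\rm dR}}$ depends only on $G_F$. Its special fiber is the affine flag variety $\Flag_G$, and its $\zeta$-adic completion is the ind-scheme $\widehat{\Flag}_G$ of \cite{HV}.

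\begin{definition}
Let $E/\BF_q\ls\zeta$ be a finite extension. A \emph{bound} is a closed subscheme $Z_E\subset\Gr_G\otimes E$ of finite type which is stable under $G(\,\cdot\,\ps w)$. Inverting its preimage in the loop group gives another bound $Z_E^{-1}$. We write $Z$ and $Z^{-1}$ for their schematic closures in $\Gr_G\otimes\CO_E$.
\end{definition}

Let $\breve E$ be the completed maximal unramified extension of $E$, and let $b\in G(\breve F)$. As in \cite[Definition~3.1]{HV}, the Rapoport--Zink space $\CM$ over $\CO_{\breve E}$ parametrizes local $G$-shtukas whose inverse Frobenius is bounded by $Z$, together with a quasi-isogeny modulo $\zeta$ to $(L^+G,b\sigma^*)$. By \cite[Theorem~4.4]{AH} it is a closed ind-subscheme of $\widehat{\Flag}_G\widehat\otimes\,\CO_{\breve E}$. Choose $n$ with $Z\subset\Gr_G^{(n)}\otimes\CO_E$, and let $\CM_{\GL}$ be the Rapoport--Zink space for $\GL_r$, $\rho(b)$ and $\Gr_{\GL_r}^{(n)}\otimes E$. Then
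\begin{equation}\label{EqImm}
\CM\longrightarrow\CM_{\GL}\quad\text{is representable by a quasi-compact immersion.}
\end{equation}
Hence $\CM$ is a formal scheme locally formally of finite type, because $\CM_{\GL}$ is one \cite[Theorem~3.5]{HV}. In the situation of \cite{HV}, the generic fiber of a bound $\hat Z$ is a bound in our sense. The two Rapoport--Zink spaces have the same points on admissible formal schemes, and hence the same generic fiber $\CM^\an$.

Throughout, $C$ is a complete algebraically closed extension of $\breve E$, and $C_0$ is the smallest one. We use the rings
\[
\bA:=\CO_C\ps z=\CO_C\ps w,\qquad \bD:=\bA[\tfrac1z],\qquad \bB:=\bD[\tfrac1w].
\]
They embed into both $C\ls z$ and $C\ls w$, and the $w$-adic completion of $\bD$ is $C\ps w$. A bar denotes the reduction of coefficients modulo $\Fm_C$. An element of $\bA$ which vanishes at $\alpha\in\Fm_C$ is divisible by $z-\alpha$ in $\bA$. We have
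\begin{equation}\label{EqInter}
G(\bB)\cap G(C\ps z)=G(\bA[\tfrac1w])\qquad\text{and}\qquad G(\bD)\subset G(C\ps w).
\end{equation}
A point of $\Gr_G(C)$ is \emph{integral} if it lies in $\Gr_G(\CO_C)=G(\bA[\frac1w])/G(\bA)$. The flat scheme $Z^{-1}$ is open and dense in a projective one. So it is proper if and only if all points of $Z_E^{-1}(C_0)$ are integral. If $\Flag_G$ is ind-proper, the valuative criterion and \eqref{EqInter} give
\begin{equation}\label{EqVal}
G(C\ls z)=G(\bD)\,G(C\ps z)\qquad\text{and}\qquad G(\bB)=G(\bA[\tfrac1w])\,G(\bD).
\end{equation}

Let $N$ be the split unipotent radical of $G_F$. The quotient $G^\qr:=G_F/N$ is quasi-reductive, and this property is insensitive to separable field extensions \cite[Theorem~B.3.4]{CGP}. Torsors under $N$ over affine schemes are trivial. We need the following part of Bruhat--Tits theory, which is due to Louren\c co for quasi-reductive groups.

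\begin{theorem}\label{ThmBT}
Let $H$ be a quasi-reductive group over $F$.
\begin{enumerate}
\item $H$ has parahoric models. A model of $H$ is parahoric if and only if its affine flag variety is ind-proper.
\item Every homomorphism $G_F\to H$ extends to $G\to\CP$ for some parahoric model $\CP$ of $H$.
\item $H(\breve F)$ has a $\sigma$-stable Iwahori subgroup $I$. The neutral component of the loop group permutes the Iwahori subgroups of $H(\breve F)$ transitively, and the normalizer of $I$ in it is $I$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Th\'eor\`emes~1.2 and 1.3]{Lou}. The other parts follow from the theory in \cite{Lou} as they do for reductive groups; compare \cite[1.7 and 5.2.12]{BT}. We recall how. In (b), the image of $G(\BF\ps z)$ is bounded and $\sigma$-stable, so it fixes a $\sigma$-invariant point of the building of $H(\breve F)$. Being connected, it lies in the parahoric subgroup of that point.

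In (c), a rational Borel subgroup of the special fiber of $\CP$ yields $I$. Let $\mathfrak a$ be its closed alcove, and let $\Gamma_0$ be generated by the parahoric subgroups $P_x$ for $x\in\mathfrak a$. In $\Gamma_0\times\mathfrak a$ identify $(g,x)$ with $(gh,x)$ for $h\in P_x$. By \cite[Th\'eor\`eme~1.2]{Lou} the result is a connected covering of the building, hence isomorphic to it. So $\Gamma_0$ is transitive on alcoves, with stabilizer $I$. By the Iwahori--Bruhat decomposition, each quasi-compact part of the flag variety lies in finitely many Schubert varieties. Each of these is the image of a Demazure variety and so lies in one coset of $\Gamma_0$. Thus $\Gamma_0$ is the neutral component.

If $N\neq1$, the following lemma replaces \eqref{EqVal}.

\begin{lemma}\label{LemmaEnlarge}
For every $g\in G(C\ls z)$ there is a model $G'$ of $G_F$, with a morphism $G\to G'$ extending the identity, such that $g\in G(\bD)\,G'(C\ps z)$.
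\end{lemma}

\begin{proof}
Extend $G_F\to G^\qr$ to $G\to\CP$ with $\CP$ parahoric. The map $G(\bD)\to G^\qr(\bD)$ is surjective, so by \eqref{EqVal} we may assume that $g$ maps to $\CP(C\ps z)$. As a scheme over $G^\qr$ we have $G_F\cong G^\qr\times\mathbb A^d$. After rescaling the coordinates on $\mathbb A^d$, this extends to a morphism $G\to X:=\CP\times\mathbb A^d_O$, and $g\in X(C\ps z)$.

The Jordan--H\"older factors of the $G_F$-module $F^r$ are representations of $G^\qr$, so they contain $\CP$-stable lattices. Split a Jordan--H\"older filtration linearly. Rescaling the lattices by powers of $z$ clears the denominators in the off-diagonal blocks of $X_F\to\GL_{r,F}$. We obtain a lattice $\Lambda$ for which this map extends to $X\to\GL(\Lambda)$. Let $G'$ be the identity component of the group smoothening \cite[\S\,7.1, Theorem~5]{BLR} of the closure of $G_F$ in $\GL(\Lambda)$. It arises by dilatations, so it is affine. Since $X$ is smooth, has connected fibers and contains the unit section, it maps to $G'$.
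\end{proof}

\section{Properness of bounds}\label{SectProper}

In this section $C=C_0$, so that the residue field of $C$ is $\BF$.

\begin{theorem}\label{ThmProper}
If $G$ is a parahoric model of a quasi-reductive group, then all points of $\Gr_G(C)$ are integral. Hence $Z^{-1}$ is proper for every bound.
\end{theorem}

We prepare the proof by treating unipotent groups and tori.

\begin{lemma}\label{LemmaUnip}
Let $U$ be a smooth unipotent group over $F$. A $U$-torsor over $\bD$ which is trivial over $C\ls z$ is trivial.
\end{lemma}

\begin{proof}
Embed $U$ in a group $U'$ of all upper unitriangular matrices. As $U$ has no characters, it is the schematic stabilizer of a vector $v_0$ in a representation $V$ of $U'$. The induced $U'$-torsor is trivial. So our torsor is the fiber of $U'\to U'/U\subset V$ over a point $v\in(U'/U)(\bD)$, and by assumption $v=gv_0$ with $g\in U'(C\ls z)$. Let $\mathcal U$ be a diagonal conjugate of the standard model of $U'$ with $g\in\mathcal U(C\ps z)$, and let $\Lambda\ni v_0$ be a $\mathcal U$-stable lattice. Then $v\in\Lambda\otimes_O\bA$.

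For each $m$ the unipotent $\BF_q$-group $\Res_{(O/z^m)/\BF_q}\mathcal U$ acts on the affine space $\Lambda/z^m\Lambda$. The orbit of $v_0$ is closed by the theorem of Kostant and Rosenlicht \cite[Proposition~4.10]{Bor}. Hence $v\bmod z^m$ is an $\CO_C$-point of the orbit. It lifts to the group, because every fppf covering of $\Spec\CO_C$ has a section. After translating by $\mathcal U(\bA)$ we may thus assume that $v\equiv v_0\bmod z^m$, with $m$ as large as we like.

For large $m$ the smooth morphism $U'\to U'/U$ has an analytic section over the affinoid neighborhood of $v_0$ cut out by $v_0+z^m\Lambda$. Since $\bA$ is $z$-adically complete, we can evaluate this section at $v$. This gives a $\bD$-point of the torsor.
\end{proof}

Let $T$ be a torus over $F$, split by a finite Galois extension $F'=\BF\ls y$ of $\breve F$. Choose an $\breve F$-embedding of $F'$ into the strictly henselian ring $C\ps w$, and let $\eta\in\Fm_C$ be the constant term of $y$. Then $y-\eta$ divides $w$ in $\CO_C\ps y$, so it is a unit of $\bB\otimes_{\breve F}F'$. For $\mu\in X_*(T)$ we obtain an element
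\begin{equation}\label{EqGmu}
g_\mu:=\mathrm{Norm}_{F'/\breve F}\bigl(\mu(y-\eta)\bigr)\;\in\;T(\bB)\cap\mu(w)\,T(C\ps w).
\end{equation}
Indeed, by separability $y-\eta$ is a uniformizer of $C\ps w$ under the chosen embedding and a unit under all others.

\begin{proof}[Proof of Theorem~\ref{ThmProper}]
1. We first show that the integral points form a union of connected components. Let $X$ be a connected component of some $\Gr_G^{(n)}\otimes C$ which contains an integral point. It is defined over a finite extension $L$ of $\breve E$. Let $\mathcal X$ and $\mathcal X'$ be its closures in $\Gr_G\otimes\CO_L$ and in $\Gr_{\GL_r}\otimes\CO_L$. Then $\mathcal X'$ is connected and proper over $\CO_L$, so its special fiber is connected. The special fiber of the open subscheme $\mathcal X$ is non-empty, and it is proper because $\Flag_G$ is ind-proper. So the special fibers agree, and $\mathcal X=\mathcal X'$.

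\medskip\noindent
2. Let $T\subset G_F$ be a maximal torus and $H$ its centralizer. We claim that $H(C\ls w)$ acts transitively on the connected components of $\Gr_G\otimes C$. Over $C\ls w$ the torus $T$ splits, and $H$ is the centralizer of a cocharacter $\lambda$. By \cite[Propositions~2.1.8 and 2.1.10]{CGP}, the product $U(-\lambda)\times H\times U(\lambda)$ is open in $G$, and the groups $U(\pm\lambda)$ are split unipotent. As $G(C\ls w)$ is Zariski dense, it is generated by the points of these three groups. Every point of $U(\pm\lambda)$ is joined to $1$ by an affine line, and so acts trivially on the set of components. This proves the claim.

\medskip\noindent
3. Let $h\in H(C\ls w)$. Gluing the trivial $H$-torsors over $\bB$ and $C\ps w$ along $h$ gives an $H$-torsor over $\bD$ by \cite{BL}. Its pushout to the unipotent group $H/T$ is trivial by Lemma~\ref{LemmaUnip}. So it is induced from a $T$-torsor, and $T$-torsors over $\bD$ are trivial by \cite[Proposition~11.5]{Ans22}. Therefore $h\in H(\bB)H(C\ps w)$. By \eqref{EqVal} and \eqref{EqInter} the point of $\Gr_G(C)$ defined by $h$ is integral. Thus every component contains an integral point.
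\end{proof}

\begin{corollary}\label{CorSA}
For every model $G$ we have $G(C\ls w)=G(\bB)\,G(C\ps w)$.
\end{corollary}

\begin{proof}
This holds for $G^\qr$ by the theorem. It holds for $N$ by gluing, since $N$-torsors over $\bD$ are trivial. Finally, points of $G^\qr$ over $\bB$ and over $C\ps w$ lift to $G$.
\end{proof}

\begin{proposition}\label{PropConverse}
If $G_F$ is reductive and $Z^{-1}$ is proper for every bound, then $G$ is parahoric.
\end{proposition}

\begin{proof}
The closure of the generic fiber of each $\Gr_G^{(n)}$ is proper over $\BF_q\ps\zeta$. Base change along $\zeta\mapsto\alpha$ gives
\[
G(C\ls{z-\alpha})=G(\bA[\tfrac1{z-\alpha}])\,G(C\ps{z-\alpha})\qquad\text{for all }\alpha\in\Fm_C\smallsetminus\{0\}.
\]
Let $\bB'$ be obtained from $\bD$ by inverting all these $z-\alpha$. The groups $G(\bA[\frac1{z-\alpha}])$ lie in $G(C\ps z)$. Removing poles one at a time, we get $G(\bB')\subset G(C\ps z)\,G(\bD)$.

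We claim that $G(\bB')$ is $z$-adically dense in $G(C\ls z)$. Over $\breve F$ the group $G$ is quasi-split, so it suffices to treat a maximal torus $T$ and the unipotent radicals of two opposite Borel subgroups. Let $F'=\BF\ls y$ split $T$. The units of $\bB'\otimes_{\breve F}F'$ include $\CO_C\ps y^\times$ and $y-\eta$ for all $\eta\in\Fm_C$. Their closure in $C\ls y^\times$ contains $C^\times$, since $(\eta^{1/q^n}-y)^{q^n}\to\eta$. Hence it contains all non-zero polynomials, and it is the whole group. The norm $T(C\ls y)\to T(C\ls z)$ is surjective, because $C\ls z$ is a $C_1$-field. This settles $T$. The same argument shows that $\bB'$ is dense in $C\ls z$, which settles the unipotent radicals.

As $G(C\ps z)$ is open, we obtain $\Flag_G(C)=\Flag_G(\CO_C)$. So $\Flag_G$ is ind-proper, and Theorem~\ref{ThmBT}(a) applies.
\end{proof}

We can now define Kottwitz invariants for any model $G$. Let $\Pi$ be the group of connected components of the loop group $LG^\qr\otimes\BF$. It carries an action of $\sigma$ and a homomorphism $\kappa\colon G(C\ls z)\to\Pi$. For a parahoric model $\CP$ of $G^\qr$ we have $\Pi=\pi_0(\Flag_\CP\otimes\BF)$. By Theorem~\ref{ThmProper}, the image of $\gamma\in\Gr_G(C)$ in $\Gr_\CP(C)$ specializes to a point of $\Flag_\CP(\BF)$. We denote its component by $\spe(\gamma)\in\Pi$. By Step~1 above, $\spe$ is locally constant, and so it is also defined on points over larger fields.

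\begin{lemma}\label{LemmaRecip}
For $g\in G(\bB)$ we have $\kappa(\bar g)=\spe\bigl(g\,G(C\ps w)\bigr)\cdot\kappa(g)$. In particular $\spe$ does not depend on $\CP$.
\end{lemma}

\begin{proof}
We may assume that $G=\CP$. Write $g=ad$ with $a\in G(\bA[\frac1w])$ and $d\in G(\bD)$ by \eqref{EqVal}. Then $\spe(g\,G(C\ps w))=\kappa(\bar a)$ by definition, and $\kappa(a)=1$ because $a\in G(C\ps z)$. Finally $\kappa(\bar d)=\kappa(d)$, because $d$ is an $\CO_C$-point of $LG$.
\end{proof}

\begin{definition}\label{DefNeutral}
The pair $(b,\gamma)$ is \emph{neutral} if $\spe(\gamma)\kappa(b)=x\,\sigma(x)^{-1}$ for some $x\in\Pi$.
\end{definition}

\begin{remark}\label{RemNeutral}
If $G_F$ is reductive, then $\Pi$ is the group of inertia coinvariants of $\pi_1(G)$, and $\kappa$ is the Kottwitz homomorphism \cite[Theorem~0.1]{PR}. For the element \eqref{EqGmu}, $\kappa(g_\mu)$ is trivial and $\kappa(\bar g_\mu)$ is the class of $\mu$ by \cite[7.3]{Kot}. So $\spe(\mu(w))$ is the class of $\mu$. With the sign used in \cite[Lemma~4.12]{HV}, the image of $\spe(\gamma)$ in the Galois coinvariants $\pi_1(G)_\Gamma$ is therefore $-\gamma^\#$. Thus neutrality means $[b]^\#=\gamma^\#$, as in \cite[Definition~4.13]{HV}.
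\end{remark}

\section{The period morphism and the tower of \'etale coverings}\label{SectTower}

We fix a model $G$, a bound $Z_E$ and an element $b\in G(\breve F)$. We pass freely between Berkovich spaces and the associated rigid analytic spaces.

Let $\bR:=\CO_C[\![z,z^{-1}\}$ be the ring of Laurent series with coefficients in $\CO_C$ which converge on $0<|z|<1$. As in \cite[Remark~5.6]{HV}, let $t_-=\prod_{i\ge0}(1-\zeta^{q^i}/z)\in\bR$, and let $t_+\in\bA$ satisfy $\sigma(t_+)=w\,t_+$ and $t_+(0)\ne0$. With $\zeta_i:=\zeta^{1/q^i}$ we have
\begin{equation}\label{EqTPlus}
t_+=(z-\zeta_1)\cdots(z-\zeta_n)\cdot\sigma^{-n}(t_+).
\end{equation}
So the zeros of $t_+$ in the open unit disc are the $\zeta_i$ for $i\geq1$. Fix a rational number $s$ with $\frac1q<s<1$. Let $\bS$ be the ring of analytic functions on $0<|z|\le|\zeta|^s$ over $C$, with $t_-$ inverted. It contains $\bR[\frac1{t_+t_-}]$.

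A point $\gamma$ of $(Z_E\otimes\breve E)^\an$ is \emph{admissible} if the $z$-isocrystal with Hodge--Pink structure $\underline D_{b,\gamma}(V)$ is admissible \cite[Definition~4.9]{HV} for all $V\in\Rep_FG$. By the argument after \cite[Definition~4.13]{HV}, it suffices that this holds for $\rho$ and that the Hodge and Newton degrees agree for all characters of $G_F$. The second condition is open and closed. So the admissible points form an open subspace $\CH^a$, by \cite[Theorem~4.20]{HV} for $\GL_r$. We let $\CH^{na}\subset\CH^a$ be the open and closed subspace where $(b,\gamma)$ is neutral.

The local systems for the groups $\GL(V)$ pull back to a tensor functor $\CV_b$ from $\Rep_FG$ to local systems of $F$-vector spaces on $\CH^a$; see \cite[Remark~5.6 and Theorem~5.7]{HV}. Let $\omega_{b,\gamma}$ be its stalk at $\gamma\in\CH^a(C)$, and let $\omega^\circ$ be the forgetful functor. By construction there is a tensor isomorphism
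\begin{equation}\label{EqComp}
\omega_{b,\gamma}\otimes_F\bS\;\xrightarrow{\ \sim\ }\;\omega^\circ\otimes_F\bS.
\end{equation}
In particular $\omega_{b,\gamma}$ is a fiber functor. Its isomorphism class is constant on the connected components of $\CH^a$ by \cite[Theorem~2.9]{dJ}. For a compact open subgroup $K\subset G(F)$, let $\CE_K\to\CH^a$ be the \'etale covering space of pairs $(\gamma,\beta K)$, where $\beta\colon\omega^\circ\to\omega_{b,\gamma}$ is a tensor isomorphism over $F$; see \cite[Remark~5.5]{HV}. It is empty over the components on which no $\beta$ exists. The composite of $\beta$ with \eqref{EqComp} is an element $\Phi_\beta\in G(\bS)$. All these objects depend on $G$ only through $G_F$.

The construction of the period morphism in \cite[Lemmas~6.1 and 6.2]{HV} uses only that $G$ is smooth and closed in $\GL_r$. Let $S$ be an admissible $\CO_{\breve E}$-algebra, or let $S=\CO_C$. \'Etale locally, a point of $\CM(S)$ is a pair
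\[
A\in G(S\ps z[\tfrac1w]),\quad\Delta\in G(S[\![z,z^{-1}\}[\tfrac1{t_-}])\qquad\text{with}\qquad\Delta A=b\,\sigma(\Delta),
\]
such that $A^{-1}$ defines a point of $Z$. Here $\Delta$ is the unique lift of the quasi-isogeny which satisfies this equation. The period morphism $\breve\pi$ sends the pair to the class of $b^{-1}\Delta=\sigma(\Delta)A^{-1}$. Note that $\sigma(\Delta)\in G(S[\frac1\zeta]\ps w)$.

Every $V\in\Rep_FG$ has a $G$-stable lattice. Applying \cite[Proposition~6.9 and Theorem~8.1(b)]{HV} to the groups $\GL(V)$, we see that $\breve\pi$ maps to $\CH^a$ and that $\breve\pi^*\CV_b$ is the rational Tate module functor. Put $K_0:=G(O)$. For an open subgroup $K\subset K_0$ let $\CM^K\to\CM^\an$ parametrize integral $K$-level structures \cite[Definition~7.4]{HV}. We obtain morphisms
\[
f_K\colon\CM^K\longrightarrow\CE_K
\]
over $\CH^a$, which are equivariant for the quasi-isogeny group of $b$. Each is the base change of $f:=f_{K_0}\colon\CM^\an\to\CE_{K_0}$. For $G=\GL_r$ a tensor isomorphism $\beta$ is just a basis, and $f$ is an isomorphism by \cite[Theorem~8.1]{HV}.

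\begin{proposition}\label{PropOpen}
The $f_K$ are quasi-compact open immersions of rigid analytic spaces.
\end{proposition}

\begin{proof}
By the case of $\GL_r$, the representation $\rho$ induces a separated morphism $\CE_{K_0}\to\CM_{\GL}^\an$. Its composite with $f$ is the generic fiber of \eqref{EqImm}. So $f$ is a quasi-compact immersion. As $\CE_{K_0}$ is \'etale over $\CH^a$, it remains to check the infinitesimal lifting property for $\breve\pi$. We adapt the proof of \cite[Proposition~6.10]{HV}.

Let $L\to L_0$ be a surjection of finite local $\breve E$-algebras whose kernel has square zero. A point of $\CM^\an(L_0)$ is given by a pair $(A_0,\Delta_0)$ over a finite $\CO_{\breve E}$-subalgebra $S_0$ spanning $L_0$. Let $\gamma\in Z(L)$ lift its period. The ring $L\times_{L_0}S_0$ is the filtered union of finite $\CO_{\breve E}$-algebras $S$ which span $L$ and surject onto $S_0$. The Frobenius of $S$ factors through $S_0$, so $\sigma(\Delta_0)$ is defined over $S$.

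The points $\sigma(\Delta_0)^{-1}\gamma\in Z(L)$ and $A_0^{-1}\in Z(S_0)$ agree over $L_0$. Hence they come from $Z(S)$ for large $S$. Since $S$ is strictly henselian and $G$ is smooth, this point is represented by $A^{-1}$ for a lift $A\in G(S\ps z[\frac1w])$ of $A_0$. Then $(A,\,b\,\sigma(\Delta_0)A^{-1})$ lifts $(A_0,\Delta_0)$ and has period $\gamma$.
\end{proof}

\begin{definition}
A \emph{$G$-triple} over $C$ consists of $A\in G(\bA[\frac1w])$, $\Delta\in G(\bR[\frac1{t_-}])$ and $u\in G(C\ps z)$ with
\[
\Delta A=b\,\sigma(\Delta)\qquad\text{and}\qquad u=A\,\sigma(u).
\]
Its \emph{period} is $b^{-1}\Delta\,G(C\ps w)\in\Gr_G(C)$, and its \emph{period matrix} is $\Phi:=b^{-1}\Delta u=\sigma(\Delta)\sigma(u)$. Its \emph{transform} by an element $h$ is $(h^{-1}A\sigma(h),\,\Delta h,\,h^{-1}u)$.
\end{definition}

The product $\Phi$ makes sense in $G(\bR[\frac1{t_+t_-}])$ by the first part of the following lemma.

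\begin{lemma}\label{LemmaTriple}
\begin{enumerate}
\item For every triple there is an $m$ such that $t_+^m\rho(u)^{\pm1}$ have entries in $\bA$.
\item The period of a triple is $\Phi\,G(C\ps w)$, and $\sigma^i(u)^{-1}G(C\ps w)=\Phi^{-1}G(C\ps w)$ for all $i\ge1$.
\item A point $(\gamma,\beta K_0)\in\CE_{K_0}(C)$ lies in the image of $f$ if and only if $\Phi_\beta$ is the period matrix of a $G$-triple. This triple is unique up to transforms by $G(\bA)$. There always is a $\GL_r$-triple with period matrix $\Phi_\beta$, and $\gamma=\Phi_\beta\,G(C\ps w)$.
\item Let $(A,\Delta,u)$ be a $\GL_r$-triple with period matrix $\Phi_\beta$. Let $G'$ be a model of $G_F$, and let $h\in\GL_r(\bD)$ satisfy $h^{-1}u\in G'(C\ps z)$. Then the transform by $h$ is a $G'$-triple with period matrix $\Phi_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $m$ such that $w^mA^{\pm1}$ have entries in $\bA$. Then $v:=t_+^mu=\sum_jv_jz^j$ satisfies $\sigma(v)=w^mA^{-1}v$. By induction on $j$ we get $|v_j|^q\le\max(|v_j|,1)$, and so $|v_j|\le1$. The argument for $u^{-1}$ is the same.

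\smallskip\noindent
(b) The elements $u$, $\sigma(\Delta)$ and $\sigma^i(A)$ for $i\geq1$ lie in $G(C\ps w)$, and $\sigma^{i+1}(u)^{-1}=\sigma^i(u)^{-1}\sigma^i(A)$.

\smallskip\noindent
(c) The period of a triple lies in $Z_E(C)$ if and only if $A^{-1}$ defines a point of $Z(\CO_C)$. In that case $(A,\Delta)$ is a point of $\CM^\an(C)$, and $u$ trivializes its Tate module functor. Every point arises in this way by Lang's theorem. The identification of the Tate module with $\omega_{b,\gamma}$, followed by \eqref{EqComp}, is multiplication by $\sigma(\Delta)A^{-1}$; see Step~2 in the proof of \cite[Theorem~8.1]{HV}. So $u$ induces a $\beta$ with $\Phi_\beta=\Phi$.

For $\GL_r$ the map $f$ is bijective, which yields the $\GL_r$-triple. By (b) the equality $\gamma=\Phi_\beta\,G(C\ps w)$ holds in $\Gr_{\GL_r}$, and hence in $\Gr_G$. So $\Phi_\beta$ determines $(\gamma,\beta)$, and the first assertion follows. Uniqueness follows from the injectivity of $f$.

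\smallskip\noindent
(d) Put $u'=h^{-1}u$. Then $\Delta h=b\,\Phi_\beta\,u'^{-1}$ satisfies the equations of $G_F$. The element $h^{-1}A\sigma(h)=u'\sigma(u')^{-1}$ lies in $G(\bB)\cap G'(C\ps z)=G'(\bA[\frac1w])$.
\end{proof}

\section{Extension of $G$-structures}

The following proposition is the key step. Its hypothesis concerns a single orbit in $\Gr_G$, namely that of the Hodge--Tate period, and not the whole flag variety.

\begin{proposition}\label{PropKey}
Let $G\subset\GL_r$ be a model with quasi-affine quotient, and let $(A,\Delta,u)$ be a $\GL_r$-triple, for any $b\in\GL_r(\breve F)$, with period matrix $\Phi$. Assume that $x:=\Phi^{-1}\GL_r(C\ps w)$ lies in $\Gr_G(C)$, and that all points of $G(C\ps w)\cdot x$ are integral in $\Gr_G$. Then $u\in\GL_r(\bA)\cdot G(C\ps z)$.
\end{proposition}

\begin{proof}
1. We construct elements
\[
g_n\in G\bigl(\bA[\tfrac{1}{(z-\zeta_1)\cdots(z-\zeta_n)}]\bigr)\subset G(C\ps z)\qquad\text{with}\qquad ug_n\in\GL_r(C\ps{z-\zeta_i})\text{ for }1\le i\le n.
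\]
Put $g_0=1$, and suppose that $g_{n-1}$ is given. The poles of $\sigma^n(g_{n-1})^{\pm1}$ lie among $\zeta^q,\dots,\zeta^{q^{n-1}}$, so $\sigma^n(g_{n-1})\in G(C\ps w)$. By assumption $\sigma^n(g_{n-1})^{-1}x$ is represented by some $a\in G(\bA[\frac1w])$. Lemma~\ref{LemmaTriple}(b) then gives
\[
\sigma^n(u\,g_{n-1})\cdot a\;\in\;\GL_r(C\ps w).
\]
So $g_n:=g_{n-1}\sigma^{-n}(a)$ satisfies the condition at $\zeta_n$. It also satisfies the other conditions, because $\sigma^{-n}(a)^{\pm1}$ have poles only at $\zeta_n$.

\medskip\noindent
2. Put $h_n:=ug_n\in\GL_r(C\ps z)$, and let $m$ be as in Lemma~\ref{LemmaTriple}(a). By \eqref{EqTPlus}, the entries of $\sigma^{-n}(t_+)^mh_n^{\pm1}$ lie in $\bA[\frac1{(z-\zeta_1)\cdots(z-\zeta_n)}]$. They have no poles at $\zeta_1,\dots,\zeta_n$, so they lie in $\bA$. Note that $m$ does not depend on $n$. The constant term of $\sigma^{-n}(t_+)^m$ has absolute value $\varepsilon_n:=|t_+(0)|^{m/q^n}$, which tends to $1$. The coefficient of $z^j$ in any entry of $h_n^{\pm1}$ has absolute value at most $\varepsilon_n^{-j-1}$. Consequently
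\begin{equation}\label{EqLimsup}
\limsup_{n\to\infty}\;\bigl|\,\text{coefficient of $z^j$ in }\varphi(h_n)\,\bigr|\;\le\;1\qquad\text{for all }\varphi\in O[\GL_r]\text{ and all }j.
\end{equation}

\medskip\noindent
3. Let $Q=\GL_r/G$. For $\varphi\in\Gamma(Q,\CO_Q)\subset O[\GL_r]$ we have $\varphi(u)=\varphi(h_n)$ for all $n$. Hence $\varphi(u)\in\bA$ by \eqref{EqLimsup}. Choose finitely many $\varphi_i\in\Gamma(Q,\CO_Q)$ whose non-vanishing loci are affine and cover $Q$. Then $\sum_i\psi_i\varphi_i=1$ for suitable $\psi_i\in O[\GL_r]$. Evaluate this identity at $h_n$, take constant terms and let $n\to\infty$. By \eqref{EqLimsup} the constant term of some $\varphi_i(u)$ has absolute value $1$, and so $\varphi_i(u)\in\bA^\times$.

Thus the image of $u$ in $Q(C\ps z)$ comes from an $\bA$-point of $\Spec\Gamma(Q,\CO_Q)[\frac1{\varphi_i}]\subset Q$. This point lifts to $\GL_r(\bA)$, because $\GL_r\to Q$ is smooth and $\bA$ is strictly henselian.
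\end{proof}

\section{The \'etale fiber functor}

\begin{theorem}\label{ThmWint}
Let $G$ be any model, let $\gamma\in\CH^a(C)$, and let $\CT:=\Isom^\otimes(\omega_{b,\gamma},\omega^\circ)$, a left $G_F$-torsor. There is a point $\delta\in\CT(\breve F)$ whose cocycle $\delta\,\sigma(\delta)^{-1}\in G(\breve F)$ satisfies
\[
\kappa\bigl(\delta\,\sigma(\delta)^{-1}\bigr)\;=\;\spe(\gamma)\,\kappa(b).
\]
Moreover, $\omega_{b,\gamma}\cong\omega^\circ$ over $F$ if and only if $(b,\gamma)$ is neutral.
\end{theorem}

For reductive $G_F$ this is the formula $cl(b,\gamma)=[b]^\#-\gamma^\#$ of \cite[Remark~5.8]{HV}, by Remark~\ref{RemNeutral}. In general $H^1(\breve F,G)$ can be non-trivial, so the existence of $\delta$ is part of the assertion.

\begin{proof}
Both $\CT$ and $\spe(\gamma)$ depend only on the connected component of $\gamma$, so we may take $C=C_0$. The map $\CT\to N\backslash\CT$ is surjective on points over every field. So we may also assume that $G_F$ is quasi-reductive.

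\medskip\noindent
1. The form $\Aut^\otimes(\omega_{b,\gamma})$ of $G_F$ is quasi-reductive. Choose a parahoric model $\widetilde G$ of it, and an embedding $\widetilde G\subset\GL_n$ with quasi-affine quotient. This representation of $\widetilde G_F$ is $\omega_{b,\gamma}(V)$ for some faithful $V\in\Rep_FG$. After choosing a basis of $V$, we have closed subschemes $G_F$, $\CT$ and $\widetilde G_F$ of $\GL_{n,F}$. The isomorphism \eqref{EqComp} is a point $\Phi\in\CT(\bS)$. By Lemma~\ref{LemmaTriple}(c) for $\GL_n$, it is the period matrix of a $\GL_n$-triple $(A,\Delta,u)$ whose period is the image of $\gamma$.

The smooth scheme $\CT$ has a point $\delta_0$ over $C\ps w$, and $\Phi^{-1}\delta_0\in\widetilde G(C\ls w)$. So $\Phi^{-1}\GL_n(C\ps w)$ lies in $\Gr_{\widetilde G}(C)$. By Theorem~\ref{ThmProper} and Proposition~\ref{PropKey} we may transform the triple to achieve $u\in\widetilde G(C\ps z)$. Then
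\[
A=u\,\sigma(u)^{-1}\in\widetilde G(\bA[\tfrac1w])\qquad\text{and}\qquad\Delta=b\,\Phi\,u^{-1}\in\CT(\bR[\tfrac1{t_-}]).
\]
Reducing modulo $\Fm_C$ gives a point $\delta:=\bar\Delta\in\CT(\breve F)$ with $\delta\bar A=b\,\sigma(\delta)$.

\medskip\noindent
2. Put $g:=\delta A^{-1}\delta^{-1}\in G(\bB)$. Then $\bar g\,b=\delta\,\sigma(\delta)^{-1}$. We have $\kappa(g)=1$, because $g$ lies in the connected group $\delta\,\widetilde G(C\ps z)\,\delta^{-1}$. The point $\gamma$ is represented by $\sigma(\Delta)A^{-1}\delta^{-1}=\sigma(\Delta)\delta^{-1}\cdot g$, and $\sigma(\Delta)\delta^{-1}$ lies in the connected group $G(C\ps w)$. So $\spe(\gamma)=\spe(g\,G(C\ps w))$. The formula now follows from Lemma~\ref{LemmaRecip}.

\medskip\noindent
3. Changing $\delta$ replaces its cocycle $c$ by a $\sigma$-conjugate. So if $\CT(F)\ne\emptyset$, then $(b,\gamma)$ is neutral. Conversely, if $(b,\gamma)$ is neutral we can choose $\delta$ with $\kappa(c)=1$. Let $I\subset G(\breve F)$ and $\widetilde I\subset\widetilde G(\breve F)$ be $\sigma$-stable Iwahori subgroups. By Theorem~\ref{ThmBT}(c) we may change $\delta$ by an element of $\ker\kappa$ so that $\delta\widetilde I\delta^{-1}=I$. Then also $\sigma(\delta)\widetilde I\sigma(\delta)^{-1}=I$. Hence $c$ normalizes $I$, and so $c\in I$. By Lang's theorem $c=i^{-1}\sigma(i)$ for some $i\in I$, and then $i\delta\in\CT(F)$.
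\end{proof}

\section{The image of the period morphism}

\begin{theorem}\label{MainThm}
Let $G$ be a smooth affine group scheme over $\BF_q\ps z$ with connected fibers, and let $Z_E$ be a bound.
\begin{enumerate}
\item For every $b\in G(\breve F)$ the morphisms $f_K\colon\CM^K\to\CE_K$ are quasi-compact open immersions. The neutral admissible locus $\CH^{na}$ is the union of the images of the period morphisms for $(G',Z_E,b)$, where $G'$ runs through all models of $G_F$.
\item The following conditions are equivalent.
\begin{enumerate}
\item The scheme $Z^{-1}$ is proper over $\CO_E$.
\item For every $b\in G(\breve F)$ the image of $\breve\pi\colon\CM^\an\to\CH^a$ equals $\CH^{na}$, and $f_K$ is an isomorphism for every open subgroup $K\subset G(O)$.
\end{enumerate}
\item If $G$ is a parahoric model of a quasi-reductive group, these conditions hold for every bound. If $G_F$ is reductive and they hold for every bound, then $G$ is parahoric.
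\end{enumerate}
\end{theorem}

\begin{remark}
Under condition (i) all three parts of \cite[Theorem~8.1]{HV} hold. The rational Tate module descends to $\CV_b$ on $\CH^{na}$. The tower inherits a Hecke action of $G(F)$, and depends only on $G_F$, $Z_E$ and the class of $b$. It is non-empty if and only if $\CH^{na}$ is. In the setting of \cite{HV}, the conclusions of \cite[Remark~8.2(a)]{HV} hold unconditionally.
\end{remark}

To prove that (i) is necessary we need a statement in finite dimension.

\begin{lemma}\label{LemmaLang}
Let $H_0\subset H$ be smooth connected affine groups over $\BF_q$, and let $g\in H(C)$ lie outside $H(\CO_C)H_0(C)$. Then there is an element $u\in H(C)$ outside $H(\CO_C)H_0(C)$ with
\[
\sigma(u)u^{-1}\in H(\CO_C)\,g\,H(\CO_C).
\]
\end{lemma}

\begin{proof}
Call $(H,H_0)$ \emph{good} if the assertion holds for all $g$. All subgroups below are smooth, connected and defined over $\BF_q$.

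\medskip\noindent
1. We begin with some reductions. If $H_0\subset H_1\subset H$, and if $(H,H_1)$ and $(H_1,H_0)$ are good, then $(H,H_0)$ is good. Indeed, if $g\notin H(\CO_C)H_1(C)$ we use the first pair. Otherwise we may take $g\in H_1(C)$ and use the second, because $H_1(C)\cap H(\CO_C)H_0(C)=H_1(\CO_C)H_0(C)$.

If $H'\subset H_0$ is normal in $H$ and $(H/H',H_0/H')$ is good, then $(H,H_0)$ is good. Indeed, $\CO_C$-points of $H/H'$ lift to $H$, and so do solutions of Lang's equation, since $H(\BF_q)\to(H/H')(\BF_q)$ is surjective. The pair $(H,1)$ is good by Lang's theorem. Hence $(H,H_0)$ is good if $H_0$ is normal. It is vacuously good if $H_0$ is parabolic.

Replacing $H_0$ by one of its Borel subgroups does not change $H(\CO_C)H_0(C)$. So we assume that $H_0\ne H$ is solvable. By induction on $\dim H$ it suffices to find $H_1$ with $H_0\subset H_1\subsetneq H$ such that $(H,H_1)$ is good.

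\medskip\noindent
2. Suppose that $H$ is not solvable. We look for an $H_1$ containing the radical, so we may assume that $H$ is semisimple. We are done if $H_0$ lies in a proper parabolic $\BF_q$-subgroup. Otherwise $H_0$ is a torus by the theorem of Borel and Tits \cite[Proposition~3.1]{BoT}. Let $H_1$ be a maximal torus containing it.

Let $T$ be a maximal torus of a rational Borel subgroup, and let $v\colon T(C)\to X_*(T)_{\mathbb R}$ be induced by the valuation. By the Cartan decomposition we may assume that $g\in T(C)$, with $v(g)$ dominant and non-zero. Solve $\sigma(u)u^{-1}=g$ in $T(C)$. We have $v\circ\sigma=q\theta\circ v$, where $\theta$ has finite order and preserves the dominant cone. Hence
\[
v(u)=\sum_{i\ge1}(q\theta)^{-i}v(g).
\]
This vector is dominant and non-zero, and the set of simple roots vanishing on it is $\theta$-stable. So it defines a proper parabolic $\BF_q$-subgroup $P$. Looking at matrix entries with respect to a basis of $T$-eigenvectors, we see that $H(\CO_C)\cap u^{-1}H(\CO_C)u$ reduces modulo $\Fm_C$ into $P$. If $u$ were in $H(\CO_C)H_1(C)$, this intersection would contain $H_1(\CO_C)$. Then $H_0\subset H_1\subset P$, which we have excluded. So $(H,H_1)$ is good.

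\medskip\noindent
3. Suppose that $H$ is solvable, with unipotent radical $U$. If $H_0U\ne H$, take the normal subgroup $H_1=H_0U$. Otherwise $H=U\rtimes T$ and $H_0=U_0\rtimes T$ with $U_0\ne U$. As $U$ is nilpotent, $U/U_0[U,U]$ is non-trivial. So is its largest quotient killed by the characteristic. The latter is a vector group on which the action of $T$ is linearizable \cite[Theorem~B.4.3]{CGP}. Let $W$ be an irreducible summand of it, and let $H_1$ be the preimage of $T$ under $H\to W\rtimes T$. It remains to show that $(W\rtimes T,T)$ is good.

Write $g=(c,a)$ with $c\notin W(\CO_C)$, and put $\Lambda:=W(\CO_C)+aW(\CO_C)$. It suffices to find $y\in W(C)\smallsetminus W(\CO_C)$ with
\begin{equation}\label{EqLin}
\sigma(y)-ay\;\in\;c+\Lambda,
\end{equation}
for then we can take $u=(y,a')$ with $\sigma(a')a'^{-1}=a$. By Lang's theorem \eqref{EqLin} has a solution. If $aW(\CO_C)\subset W(\CO_C)$, no solution is integral. Otherwise it is enough to find a non-integral solution for $c=0$, since it can be added to any other solution.

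Choose eigencoordinates $y_j$ for $j\in\mathbb Z/d\mathbb Z$, such that $\sigma(y)-ay$ has the coordinates $y_{j+1}^q-a_jy_j$ and $|a_0|>1$. Define $x_0=1$ and $x_{j+1}=(a_jx_j)^{1/q}$ for $0\le j<d$, so that $|x_1|>1$. If $|x_d|\le1$, take $y_j=x_j$ for $1\le j\le d$. Then the only non-zero coordinate of $\sigma(y)-ay$ is the one for $j=0$, which is $a_0(1-x_d)\in a_0\CO_C$. If $|x_d|>1$, choose $\lambda\neq0$ with $\lambda=\lambda^{1/q^d}x_d$, and take $y_j=\lambda^{1/q^j}x_j$. Then $\sigma(y)=ay$ and $|y_0|=|\lambda|>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
By Theorem~\ref{ThmWint}, the image of $\CE_K\to\CH^a$ is $\CH^{na}$. In particular the period morphism of every model maps to $\CH^{na}$. By Proposition~\ref{PropOpen}, $f$ is a quasi-compact open immersion. So it is an isomorphism as soon as it is surjective on $C_0$-points, and (ii) is equivalent to this surjectivity for all $b$. We prove (b) in Steps~1 to 3, and the remaining part of (a) in Step~4. Part (c) then follows from Theorem~\ref{ThmProper} and Proposition~\ref{PropConverse}.

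\medskip\noindent
1. Assume (i), and let $(\gamma,\beta K_0)\in\CE_{K_0}(C)$. Choose a $\GL_r$-triple $(A,\Delta,u)$ with period matrix $\Phi_\beta$. As $\Phi_\beta$ represents $\gamma\in Z_E(C)$, its inverse represents a point of $Z_E^{-1}(C)$. The set $Z_E^{-1}(C)$ is stable under $G(C\ps w)$ and consists of integral points. So $u\in\GL_r(\bA)G(C\ps z)$ by Proposition~\ref{PropKey}. By Lemma~\ref{LemmaTriple}(d) and (c), the point lies in the image of $f$. This proves (ii).

\medskip\noindent
2. Assume that (i) fails, and let $C=C_0$. Choose a non-integral point of $Z_E^{-1}(C)$. By Corollary~\ref{CorSA} it has a representative $A\in G(\bB)$, which we may change on the right by $G(\bD)$. Applying Lemma~\ref{LemmaEnlarge} to $A^{-1}$, we find $G\to G'$ and can arrange that $A\in G'(\bA[\frac1w])$. Since the point is not integral for $G$, we have $A^{-1}\notin G'(\bA)\,G(C\ps z)$ by \eqref{EqInter}.

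Choose $n$ so large that $G(C\ps z)$ contains all elements of $G'(C\ps z)$ congruent to $1$ modulo $z^n$. Let $H:=\Res_{(O/z^n)/\BF_q}G'$, and let $H_0\subset H$ be the image of $\Res_{(O/z^n)/\BF_q}G$. Then $G'(\bA)\,G(C\ps z)$ is the preimage of $H(\CO_C)H_0(C)$. Apply Lemma~\ref{LemmaLang} to the image of $A^{-1}$. After multiplying $A$ on both sides by elements of $G'(\bA)$, we obtain
\[
u_0\in H(C)\smallsetminus H(\CO_C)H_0(C)\qquad\text{with}\qquad u_0=A\,\sigma(u_0)\text{ in }H(C).
\]
As $G'(\bA)\subset G(C\ps w)$, the new $A$ still defines a point of $Z_E^{-1}(C)$.

\medskip\noindent
3. Put $b:=\bar A\in G(\breve F)$. We need a quasi-isogeny to $b$ modulo $\zeta$. The element $b^{-1}A\in G'\bigl((\CO_C/\zeta)\ls z\bigr)$ is congruent to $1$ modulo $\Fm_C$, and it has only finitely many non-zero coefficients of index less than $n$. So for large $m$ its image modulo $\zeta_m$ lies in $G'\bigl((\CO_C/\zeta_m)\ps z\bigr)$ and is congruent to $1$ modulo $z^n$. By smoothness this image lifts to an element $h\in G'(\bA)$ with $h\equiv1\bmod z^n$. Replacing $A$ by $Ah^{-1}$ preserves the conclusions of Step~2 and achieves $A\equiv b\bmod\zeta_m$. Then $\sigma^m(A)\equiv\sigma^m(b)\bmod\zeta$, and hence
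\[
b\,\sigma(b)\cdots\sigma^{m-1}(b)\cdot\bigl(A\,\sigma(A)\cdots\sigma^{m-1}(A)\bigr)^{-1}
\]
solves $\Delta A=b\,\sigma(\Delta)$ modulo $\zeta$. It lifts to a solution $\Delta\in G(\bR[\frac1{t_-}])$ by \cite[Lemma~6.1]{HV}. By Lang's theorem $u_0$ lifts to $u\in G'(C\ps z)$ with $u=A\,\sigma(u)$.

Now $(A,\Delta,u)$ is a $G'$-triple whose period $\gamma$ lies in $Z_E(C)$. So $\gamma$ is admissible, and the period matrix is $\Phi_\beta$ for some $\beta$. Suppose that $(\gamma,\beta K_0)$ lies in the image of $f$. Then there is a $G$-triple with the same period matrix. It is also a $G'$-triple, so the uniqueness in Lemma~\ref{LemmaTriple}(c) gives $u\in G'(\bA)\,G(C\ps z)$. This contradicts the choice of $u_0$. Thus (ii) fails, and (b) is proved.

\medskip\noindent
4. Finally let the bound and $C$ be arbitrary, and let $\gamma\in\CH^{na}(C)$. Choose $\beta$ and a $\GL_r$-triple $(A,\Delta,u)$ with period matrix $\Phi_\beta$. Let $\CP$ be a parahoric model of $G^\qr$. By Theorem~\ref{ThmProper} and Step~1, the image of $\Phi_\beta$ in $G^\qr$ is the period matrix of a $\CP$-triple. Lift its last two entries to $\Delta_1\in G(\bR[\frac1{t_-}])$ and $u_1\in G(\bD[\frac1{t_+}])$. Then $\Delta u\in\Delta_1\,N(\bR[\frac1{t_+t_-}])\,u_1$. So the elements
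\[
u\,u_1^{-1}\in\GL_r(\bD[\tfrac1{t_+}])\qquad\text{and}\qquad\Delta^{-1}\Delta_1\in\GL_r(\bR[\tfrac1{t_-}])
\]
define the same point of $X:=\GL_{r,F}/N$ over $\bR[\frac1{t_+t_-}]$. We claim that this point lies in $X(\bD)$.

First, $\bD[\frac1{t_+}]\cap\bR[\frac1{t_-}]=\bD$. Indeed, let $\varphi$ lie in the intersection, with $z^et_+^m\varphi\in\bA$. As $\varphi$ has no pole at any $\zeta_i$ with $i\ge1$, equation \eqref{EqTPlus} gives $z^e\sigma^{-n}(t_+)^m\varphi\in\bA$ for all $n$. Letting $n\to\infty$ as in the proof of Proposition~\ref{PropKey} yields $z^e\varphi\in\bA$. Since $N$ is unipotent, $X$ is quasi-affine, and we obtain a morphism $\Spec\bD\to\Spec\Gamma(X,\CO_X)$. By \cite[Lemma~8.4(b)]{HV}, the maximal ideals of $\bD$ are the ideals $(z-\alpha)$ for $0\ne\alpha\in\Fm_C$ and the kernel of reduction modulo $\Fm_C$. Each of them comes from $\bD[\frac1{t_+}]$ or from $\bR[\frac1{t_-}]$. So the morphism factors through $X$, as claimed.

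Since $N$-torsors over $\bD$ are trivial, the point lifts to $h\in\GL_r(\bD)$, and then $h^{-1}u\in G(C\ls z)$. By Lemma~\ref{LemmaEnlarge} we may change $h$ by an element of $G(\bD)$ so that $h^{-1}u\in G'(C\ps z)$ for some model $G'$ of $G_F$. By Lemma~\ref{LemmaTriple}(d) and (c), $\gamma$ lies in the image of the period morphism for $G'$.
\end{proof}

We end with three examples.

\begin{example}
Let $G$ be the base change to $O$ of a parabolic subgroup $MU$ of a split reductive group over $\BF_q$. Let $\mu$ be a cocharacter of a split maximal torus of $M$ with $\langle\alpha,\mu\rangle\le0$ for all roots $\alpha$ in $U$. The same inequalities hold on the convex hull of the orbit of $\mu$ under the Weyl group of $M$. So the positive loops of $U$ act trivially on the Schubert variety of $\mu$ in $\Gr_M\subset\Gr_G$, and we may take this projective scheme as $Z^{-1}$. Then Theorem~\ref{MainThm}(b)(ii) holds. Here $\Flag_G$ is not ind-proper if $U\ne1$, and $Z_E$ is not proper if one of the inequalities is strict.
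\end{example}

\begin{example}
Let $G$ be the dilatation of $\BG_m$ at the unit of its special fiber, let $Z_E$ be the point $w^{-1}$, and let $b=z$. Then $\CH^{na}$ is a point. The Frobenius $A$ of a point of $\CM^\an(C)$ would lie in $w\,\bA^\times$ and be congruent to $1$ modulo $z$, which is impossible. So $\CM^\an$ is empty. Thus the statement about the image can fail for a single model even when $G_F$ is reductive.
\end{example}

\begin{example}
Let $G=\bigl\{\bigl(\begin{smallmatrix}1&0\\ *&*\end{smallmatrix}\bigr)\bigr\}\subset\GL_2$, and let $Z_E$ be the point $\diag(1,w^{-1})$. Then $Z$ is proper, whereas $Z_E^{-1}$ is an affine line. For $b=\diag(1,-z)$ this is the situation of \cite[Example~8.6]{HV}. There $\breve\pi$ is surjective onto the point $\CH^{na}$, but $f$ is not surjective. So $Z^{-1}$ cannot be replaced by $Z$ in Theorem~\ref{MainThm}(b). The example also shows that the surjectivity of $\breve\pi$ alone is weaker than the identification of the towers. We do not classify the pairs $(G,Z_E)$ with this weaker property.
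\end{example}

\end{document}
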